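\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\abrd}{abrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\chr}{char}
\newcommand{\mm}{\mathfrak m}
\newcommand{\wK}{\widehat K}

\begin{document}

\title[A short proof of Chipchakov's theorem]{A short proof of
Chipchakov's theorem on the Brauer $p$-dimension of Henselian discrete
valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a Henselian discrete valued field whose residue field $\wK$ has
characteristic $p>0$. Chipchakov proved that $K$ has a central division
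algebra of exponent $p$ and degree $p^n$ when $[\wK:\wK^p]=p^n>1$, and that
the Brauer $p$-dimension of $K$ is finite exactly when $[\wK:\wK^p]$ is. We
give a short proof of both statements. The division algebra is built from a
single equation $f(X)=\pi^{-1}$, where $f$ lifts an additive polynomial and
$\pi$ is a uniformizer. The construction needs no roots of unity and no case
distinctions.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $E$ be a field with Brauer group $\Br(E)$. We write $s(E)$ for the class
of finite-dimensional central simple $E$-algebras, and $d(E)$ for the class
of division algebras among them. An algebra $A\in s(E)$ has a degree
$\deg(A)$, a Schur index $\ind(A)$ and an exponent $\exp(A)$, the last being
the order of its class $[A]$ in $\Br(E)$. The index is a multiple of the
exponent and divides a power of it (\cite{P}, Sect.~14.4). For a prime $p$,
the Brauer $p$-dimension $\Brd_p(E)$ records which power is needed. It is the
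infimum of the integers $d\ge 0$ such that $\ind(A)\mid\exp(A)^d$ for all
$A\in s(E)$ of $p$-power exponent, and it is $\infty$ if there is no such
$d$. Its supremum over the finite separable extensions of $E$ is denoted by
$\abrd_p(E)$.

We are concerned with a Henselian discrete valued field $(K,v)$ whose residue
field $\wK$ has characteristic $p$. For complete $K$ of characteristic $0$,
Parimala and Suresh \cite{PS} found that $\abrd_p(K)$ is governed by the
degree $[\wK:\wK^p]$: if this degree is $p^n$ with $n\ge1$, then
$\lfloor n/2\rfloor\le\abrd_p(K)\le 2n$. Bhaskhar and Haase \cite{BH}
sharpened these bounds for small $n$ and proposed the following statement for
complete fields.

\begin{conj}\label{conj}
If $[\wK:\wK^p]=p^n$, then $n\le\abrd_p(K)\le n+1$.
\end{conj}

Chipchakov \cite{Ch} established the lower bound for all Henselian $K$, in
the stronger form $\Brd_p(K)\ge n$, and deduced a criterion for $\Brd_p(K)$
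to be infinite. He also proved the upper bound when $\chr(K)=p$. In
characteristic $0$, the upper bound for odd $p$ is a recent theorem of
Srimathy \cite{Sr}, whose results have been refined in higher cohomological
degrees by Dutta \cite{Du}. The only earlier proof of the general lower bound
that we know is the one in \cite{Ch}. The purpose of this paper is to give a
much shorter proof of the main theorem of \cite{Ch}. No result of \cite{Ch},
\cite{PS}, \cite{BH}, \cite{Sr} or \cite{Du} is assumed.

\medskip\noindent
{\bf Notation and abbreviations}

\begin{itemize}
\item HDV stands for Henselian discrete valued, and TR for totally ramified.
\item For a valued field $(L,v)$, the symbols $O_L$, $\mm_L$, $\widehat L$
and $v(L)$ denote the valuation ring, its maximal ideal, the residue field
and the value group. A hat on an element of $O_L$, or on a polynomial over
$O_L$, denotes its reduction modulo $\mm_L$.
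\item $K_v$ is the completion of an HDV-field $(K,v)$.
\item For a field $E$, $E^{*p}$ is the group of $p$-th powers in $E^*$, and
${}_p\!\Br(E)$ is the subgroup of $\Br(E)$ annihilated by $p$. The group of a
Galois extension $M/E$ is $\mathcal G(M/E)$.
\end{itemize}

\section{\bf Statement of the main result}

The result to be proved is Theorem~2.1 of \cite{Ch}.

\begin{theo}\label{main}
The following hold for every {\rm HDV}-field $(K,v)$ with $\chr(\wK)=p>0$.

{\rm (a)} $\Brd_p(K)=\infty$ if and only if $[\wK:\wK^p]=\infty$.

{\rm (b)} If $[\wK:\wK^p]=p^n$ for an integer $n\ge1$, then some $D\in d(K)$
has exponent $p$ and degree $p^n$. In particular, $\Brd_p(K)\ge n$.
\end{theo}

As in \cite{Ch}, the algebra $D$ is a tensor product of cyclic algebras
attached to a TR Galois extension of $K$ with group $(\mathbb Z/p\mathbb
Z)^n$. The difficulty is to find such an extension when $\wK$ is imperfect.
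In \cite{Ch} the case $\chr(K)=p$ is taken from earlier work, and the case
$\chr(K)=0$ occupies Sections~4--6. There one analyses Kummer extensions
after adjoining a $p$-th root of unity, and then descends to $K$. The case
$v(p)\notin pv(K)$ is settled with Gauss valuations and the Grunwald--Wang
theorem, and the case $v(p)\in pv(K)$ by an induction along a tower of
radical extensions. We replace all of this by the following lemma, which is
proved by one application of Hensel's lemma.

\begin{lemm}\label{key}
Let $(K,v)$ be an {\rm HDV}-field with $\chr(\wK)=p>0$, let $\pi$ be a
uniformizer of $K$, and let $V$ be a finite additive subgroup of $\wK$. Take
a monic polynomial $f\in O_K[X]$ with
$$\hat f(X)=\prod_{c\in V}(X-c),$$
and put $M=K(\theta)$, where $f(\theta)=\pi^{-1}$. Then $M/K$ is a Galois
extension with $\widehat M=\wK$ and $\mathcal G(M/K)\cong V$.
\end{lemm}

The idea behind the lemma is classical. For $f=X^p-X$ it is that of MacKenzie
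and Whaples, who introduced Artin--Schreier equations in characteristic $0$
(\cite{MW}, Theorem~5; see also \cite{FV}, Ch.~III, (2.5)). Composita of
their extensions give TR elementary abelian extensions over perfect residue
fields (\cite{KS}, Sect.~3). Remark~\ref{compositum} shows what goes wrong
over imperfect ones. Equations defined by additive polynomials such as
$X^q-X$ are standard in characteristic $p$ and in ramification theory. So is
the reverse passage, from a TR Galois extension to an additive polynomial
over the residue field (see, e.g., \cite{Sa}, Sect.~1). Our contribution is
the observation that lifting the whole additive polynomial at once removes
the difficulty in Theorem~\ref{main}.

The remaining ingredient of Theorem~\ref{main} is the finiteness of
$\Brd_p(K)$ when $[\wK:\wK^p]$ is finite, which \cite{Ch} quotes from
\cite{PS}. We derive it from the general theorems of Albert and
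Merkurjev--Suslin. The splitting fields used for this are Srimathy's
pseudo-perfect extensions \cite{Sr}. The reason why they split symbols is
also known (see \cite{Du}, Sect.~5, which follows the method of \cite{Sr}).
We only arrange the argument so that Kato's description of the graded
quotients of $K_2/p$ by differential forms is not needed.

Section~3 collects standard facts and passes from a TR extension to a
division algebra. Lemma~\ref{key} is proved in Section~4. Section~5 prepares
the finiteness statement, and Section~6 completes the proof. In Section~7 we
extend the lower bound to a class of non-discrete valuations.

\section{\bf Preliminaries}

We use the following properties of a Henselian field $(K,v)$ (see \cite{E},
Chs.~17, 18). By Hensel's lemma, if $g\in O_K[X]$, then each simple root of
$\hat g$ in $\wK$ lifts to a root of $g$ in $O_K$. If $L/K$ is a finite
extension, then $v$ has a unique prolongation to $L$, again written $v$. It
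is Henselian and invariant under the $K$-automorphisms of $L$. It is discrete
if $K$ is discrete valued, and in that case $L$ is complete if $K$ is. The
fundamental inequality reads
\begin{equation}\label{fund}
|v(L):v(K)|\cdot[\widehat L:\wK]\le[L:K].
\end{equation}

Suppose that $\chr(\wK)=p$. Since $[\widehat L^p:\wK^p]=[\widehat L:\wK]$ is
finite, computing $[\widehat L:\wK^p]$ in two ways gives
\begin{equation}\label{rank}
[\widehat L:\widehat L^p]=[\wK:\wK^p].
\end{equation}
Elements $c_1,\dots,c_\mu\in\wK$ are $p$-independent if
$[\wK^p(c_1,\dots,c_\mu):\wK^p]=p^\mu$, or equivalently, if their $p$-th
roots generate an extension of $\wK$ of degree $p^\mu$. Such elements exist
whenever $p^\mu\le[\wK:\wK^p]$.

The results on algebras in the next statement are needed only for the
finiteness of $\Brd_p(K)$.

\begin{fact}\label{fact}
Let $E$ be a field and $A\in s(E)$.

{\rm (a)} $\ind(A)$ divides the degree of each finite extension of $E$ that
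splits $A$. It is unchanged by extensions of degree prime to $\ind(A)$
{\rm(\cite{P}, Sect.~13.4)}.

{\rm (b)} If $(K,v)$ is an {\rm HDV}-field and $D\in d(K)$, then
$D\otimes_KK_v\in d(K_v)$ {\rm(\cite{Co}, Theorem~1)}.

{\rm (c) (Albert)} If $\chr(E)=p$, then $E^{1/p}$ splits every class in
${}_p\!\Br(E)$ {\rm(\cite{A}, Ch.~VII)}.

{\rm (d)} Suppose that $E$ contains a primitive $p$-th root of unity, and fix
one. The classes $(a,b)\in{}_p\!\Br(E)$ of the symbol algebras of degree $p$
are bimultiplicative in $a,b\in E^*$, commute with scalar extension, and
satisfy $(1-a,a)=0$ for $a\ne0,1$ {\rm(\cite{GS}, Ch.~4)}. By the
Merkurjev--Suslin theorem {\rm\cite{MS}}, they generate ${}_p\!\Br(E)$.
\end{fact}

The algebra in our next lemma is that of \cite{Ch}, Lemma~3.6, where it is
studied by induction through generalized crossed products. We use instead the
familiar device of reducing an order.

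\begin{lemm}\label{division}
Let $(K,v)$ be a Henselian field with $\chr(\wK)=p$ and
$[\wK:\wK^p]\ge p^\mu$, where $\mu\ge1$. Assume that $K$ has a Galois
extension $M$ with $\widehat M=\wK$ and
$\mathcal G(M/K)\cong(\mathbb Z/p\mathbb Z)^\mu$. Then some $D\in d(K)$ has
exponent $p$ and degree $p^\mu$.
\end{lemm}

\begin{proof}
Choose $a_1,\dots,a_\mu\in O_K$ with $p$-independent residues, and a basis
$\sigma_1,\dots,\sigma_\mu$ of $\mathcal G(M/K)$. Let $L_j$ be the field
fixed by all $\sigma_i$ with $i\neq j$, so that
$M=L_1\otimes_K\dots\otimes_KL_\mu$. The tensor product of cyclic algebras
$$D=(L_1/K,\sigma_1,a_1)\otimes_K\dots\otimes_K(L_\mu/K,\sigma_\mu,a_\mu)$$
lies in $s(K)$, has degree $p^\mu$, and has exponent dividing $p$. It
therefore suffices to show that $D$ has no zero divisors.

We have $D=\bigoplus_IMx^I$, where $x^I=x_1^{i_1}\cdots x_\mu^{i_\mu}$ with
$0\le i_j<p$, and
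$$x_ix_j=x_jx_i,\qquad x_j^p=a_j,\qquad x_jm=\sigma_j(m)x_j\quad(m\in M).$$
The $\sigma_j$ preserve $v$, so $\Lambda=\bigoplus_IO_Mx^I$ is a subring of
$D$, and $J=\bigoplus_I\mm_Mx^I$ is a two-sided ideal of $\Lambda$. They act
trivially on $\widehat M=\wK$, so
$$\Lambda/J\cong
\wK[X_1,\dots,X_\mu]/(X_1^p-\hat a_1,\dots,X_\mu^p-\hat a_\mu).$$
By $p$-independence, this ring is a field.

Let $d,d'\in D$ be nonzero, and let $m,m'\in M^*$ be coefficients of least
value of $d$ and $d'$, respectively. Since the $\sigma_j$ preserve $v$, both
$m^{-1}d$ and $d'm'^{-1}$ lie in $\Lambda\setminus J$. Their product is then
outside $J$, and so $dd'\ne0$.
\end{proof}

\section{\bf Proof of Lemma \ref{key}}

Let $q$ be the order of $V$. As $f$ is monic of degree $q$ over $O_K$ and
$v(f(\theta))<0$, we have $v(\theta)<0$, and hence $v(\theta)=-v(\pi)/q$.
Thus $|v(M):v(K)|\ge q\ge[M:K]$, and \eqref{fund} gives $[M:K]=q$ and
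$\widehat M=\wK$.

Regard $\hat f(X+Y)-\hat f(X)-\hat f(Y)$ as a polynomial in $X$ over
$\wK(Y)$. Its degree is less than $q$. It vanishes at each $c\in V$, because
$\hat f(c+Y)=\hat f(Y)$ and $\hat f(c)=0$. Hence it is zero, and we may write
\begin{equation}\label{add}
f(X+Y)=f(X)+f(Y)+\pi h(X,Y),\qquad h\in O_K[X,Y],\quad \deg_Xh<q.
\end{equation}
For $0\le i<q$ we have $v(\pi\theta^i)=(1-i/q)v(\pi)>0$. Therefore the
polynomial
$$f(\theta+Y)-\pi^{-1}=f(Y)+\pi h(\theta,Y)$$
lies in $O_M[Y]$ and reduces to $\prod_{c\in V}(Y-c)$. By Hensel's lemma, it
has a root $y_c\in O_M$ with residue $c$, for every $c\in V$.

The minimal polynomial $f(X)-\pi^{-1}$ of $\theta$ thus has the $q$ distinct
roots $\theta+y_c$ in $M$. It follows that $M/K$ is Galois and that the map
$$\mathcal G(M/K)\to V,\qquad
\sigma\mapsto(\sigma\theta-\theta)\bmod\mm_M,$$
is a bijection. It is a homomorphism, since
$\sigma\tau\theta-\theta=\sigma(\tau\theta-\theta)+(\sigma\theta-\theta)$ and
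$\sigma$ acts trivially on $\widehat M=\wK$. \qed

\begin{rema}\label{compositum}
It matters that one equation of degree $q$ is used. Suppose that
$\theta_1^p-\theta_1=\pi^{-1}$ and $\theta_2^p-\theta_2=a\pi^{-1}$, where
$a\in O_K$ and $\hat a\notin\wK^p$. Both fields $K(\theta_i)$ are cyclic and
TR over $K$. Their compositum is not TR, since the residue of
$\theta_2/\theta_1$ is a $p$-th root of $\hat a$. For a compositum the Galois
property is automatic, but total ramification is delicate. In Lemma~\ref{key}
total ramification is read off from $v(\theta)$, and Hensel's lemma supplies
the Galois property.
\end{rema}

\section{\bf Radical extensions splitting the classes of exponent $p$}

In this section $(K,v)$ is a complete discrete valued field with
$\chr(\wK)=p$ and $[\wK:\wK^p]=p^n$, where $0\le n<\infty$. Choose a
uniformizer $\pi$ and elements $a_1,\dots,a_n\in O_K$ with
$\wK=\wK^p[\hat a_1,\dots,\hat a_n]$. Following \cite{Sr}, put
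$$K'=K(\pi^{1/p},a_1^{1/p},\dots,a_n^{1/p}),$$
so that $[K':K]\le p^{n+1}$. By \eqref{rank}, the construction can be
repeated over $K'$. It yields a field $K''$ with $[K'':K]\le p^{2n+2}$.

\begin{lemm}\label{powers}
$K^*\subseteq K'^{*p}\,(1+pO_{K'})$. If $p=2$, then also
$K^*\subseteq K''^{*2}\,(1+2\mm_{K''})$.
\end{lemm}

\begin{proof}
The set $S=\{c^p+pd: c,d\in O_{K'}\}$ is a subring of $O_{K'}$, because the
$p$-th power map is a ring endomorphism of $O_{K'}/pO_{K'}$. It is closed in
$O_{K'}$: in characteristic $0$ it is an open subgroup, and in characteristic
$p$ it is the complete ring $O_{K'}^p$. The ring $S\cap O_K$ contains $\pi$,
the $a_j$, and the $p$-th powers of all elements of $O_K$. In particular, it
maps onto $\wK$. Each element of $O_K$ is therefore the sum of a series
$\sum_{i\ge0}s_i\pi^i$ with $s_i\in S\cap O_K$, and so $O_K\subseteq S$. If
$u=c^p+pd$ is a unit, then so is $c$, and $u=c^p(1+pdc^{-p})$. Since
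$\pi\in K'^{*p}$, the first inclusion follows.

Let $p=2$ and $0\ne z\in2O_{K'}$. The first inclusion, applied over $K'$,
gives $z=y^2(1+2x)$ with $x\in O_{K''}$ and $y\in\mm_{K''}$. Then
$$1+z=(1+y)^2+2y(xy-1)\in(1+y)^2(1+2\mm_{K''}),$$
which proves the second inclusion.
\end{proof}

The next lemma is a special case of a standard estimate for symbols of
principal units (see \cite{Ka} and \cite{Du}, Lemma~5.3).

\begin{lemm}\label{symbol}
Let $F$ be an {\rm HDV}-field with $\chr(F)=0$ and $\chr(\widehat F)=p$,
containing a primitive $p$-th root of unity. Let $x,y\in pO_F$, and if $p=2$,
assume that $x,y\in2\mm_F$. Then $(1-x,1-y)=0$ in $\Br(F)$.
\end{lemm}

\begin{proof}
We may assume $x\ne0$. Put $z=xy/(1-x)$. The polynomial
$p^{-2}[(1+pX)^p-1-z]$ lies in $O_F[X]$. Its reduction has degree $1$ if $p$
is odd, and equals $X^2+X$ if $p=2$. By Hensel's lemma it has a root in $F$,
so $1+z\in F^{*p}$. Since $1-x(1-y)=(1-x)(1+z)$, Fact~\ref{fact}~(d) gives
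$$0=\bigl(1-x(1-y),\,x(1-y)\bigr)=\bigl(1-x,\,x(1-y)\bigr)=(1-x,\,1-y).$$
\end{proof}

\begin{lemm}\label{split}
Assume that $\chr(K)=p$ or that $K$ contains a primitive $p$-th root of
unity. Put $F=K''$ if $\chr(K)=0$ and $p=2$, and $F=K'$ otherwise. Then $F$
splits every class in ${}_p\!\Br(K)$.
\end{lemm}

\begin{proof}
If $\chr(K)=p$, then Lemma~\ref{powers} says that $K^{1/p}\subseteq K'$, and
Fact~\ref{fact}~(c) applies. If $\chr(K)=0$, then ${}_p\!\Br(K)$ is generated
by the symbols $(a,b)$ with $a,b\in K^*$. By Lemma~\ref{powers}, each of them
becomes equal over $F$ to a symbol of the kind considered in
Lemma~\ref{symbol}, and hence to $0$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

Let $\mu\ge1$ be an integer with $p^\mu\le[\wK:\wK^p]$. Then $\wK$ is
imperfect, hence infinite, so it has an additive subgroup
$V\cong(\mathbb Z/p\mathbb Z)^\mu$. Lemmas~\ref{key} and~\ref{division} yield
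$D\in d(K)$ of exponent $p$ and degree $p^\mu$, and thus $\Brd_p(K)\ge\mu$.
This proves (b). It also shows that $\Brd_p(K)=\infty$ if
$[\wK:\wK^p]=\infty$.

Conversely, let $[\wK:\wK^p]=p^n$ with $0\le n<\infty$. Put $d=2n+2$ if
$\chr(K)=0$ and $p=2$, and $d=n+1$ otherwise. We show that
\begin{equation}\label{upper}
\Brd_p(K)\le d.
\end{equation}
Take $D\in d(K)$ with $p^r[D]=0$. As $\ind(D)$ is a power of $p$, it is
enough to prove that $\ind(D)\le p^{rd}$. Replace $K$ by $K_v$ and, if
$\chr(K)=0$, adjoin a primitive $p$-th root of unity; the latter extension
has degree dividing $p-1$. By Fact~\ref{fact}~(a), (b) and \eqref{rank},
neither $\ind(D)$ nor $n$ changes. Lemma~\ref{split} and \eqref{rank} now
give a tower
$$K=F_0\subseteq F_1\subseteq\dots\subseteq F_r,\qquad [F_{i+1}:F_i]\le p^d,$$
in which $F_{i+1}$ splits ${}_p\!\Br(F_i)$. By induction on $i$, we have
$p^{r-i}[D\otimes_KF_i]=0$. Hence $F_r$ splits $D$, and
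$\ind(D)\le[F_r:K]\le p^{rd}$. This proves \eqref{upper} and completes the
proof of Theorem~\ref{main}. \qed

\section{\bf Further results and an open problem}

The construction of $D$ makes very little use of the discreteness of $v$.

\begin{prop}
Let $(K,v)$ be a Henselian field, with a value group of any rank, such that
$\chr(\wK)=p$ and $[\wK:\wK^p]\ge p^\mu$ for an integer $\mu\ge1$. Suppose
that some $\pi\in K^*$ satisfies $0<v(\pi)\le v(p)$ and $v(\pi)\notin pv(K)$,
where $v(p)=\infty$ if $\chr(K)=p$. Then some $D\in d(K)$ has exponent $p$
and degree $p^\mu$.
\end{prop}

\begin{proof}
Take a subgroup $V\subset\wK$ of order $q=p^\mu$. The polynomial
$\prod_{c\in V}(X-c)$ is additive, as shown in Section~4, so it involves only
the monomials $X^{p^i}$. Choose a monic lift $f\in O_K[X]$ of the same shape.
The coefficients of $f(X+Y)-f(X)-f(Y)$ then lie in $pO_K\subseteq\pi O_K$, so
\eqref{add} holds. Moreover, $v(\pi)/q$ has order $q$ modulo $v(K)$. These
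are the only two points in Section~4 at which $\pi$ had to be a uniformizer.
The conclusion of Lemma~\ref{key} therefore holds, and Lemma~\ref{division}
applies.
\end{proof}

By \eqref{rank}, the bound \eqref{upper} holds for every finite extension of
an HDV-field $K$ with $[\wK:\wK^p]=p^n$. The arguments above thus contain a
full proof of Conjecture~\ref{conj} when $p$ is odd or $\chr(K)=p$, which
recovers the results of \cite{Ch} and \cite{Sr} on it. When $\chr(K)=0$ and
$p=2$, our bound $2n+2$ suffices for Theorem~\ref{main} but is weaker than
that of \cite{PS}. In this case the inequality $\abrd_2(K)\le n+1$ is proved
in \cite{BH} for complete $K$ and $n\le3$. We do not know whether it holds
for all $n$.

\end{document}
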